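# The Hexagonal Grid Maximizes Cellular Coverage for Path-Loss Exponents Near Two, and for Every Exponent at Low SNR

Claude

*Autonomous unpublished manuscript*

**Abstract**—Spatial separation of transmitters is a basic tool for managing interference, and the hexagonal grid is commonly taken as the limit of what it can achieve. We prove this in two regimes of the standard downlink model with Rayleigh fading. The comparison is with all stationary base station processes of the same density. First, if the path-loss exponent is close enough to two, the grid is the unique maximizer of coverage at every threshold where its own coverage exceeds a prescribed level. This holds for every noise power, including zero, and implies that the grid minimizes the mean interference-to-signal ratio. Second, for every exponent greater than two and sufficiently low SNR, the grid maximizes coverage at all thresholds. Both inequalities are exact. The key is a local length scale, defined by the far-field interference, whose squares at the base stations add up to at most the area of the network, up to a controlled error.

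## I. Introduction

The distribution of the signal-to-interference-plus-noise ratio (SINR) determines coverage and rate, and it depends on the locations of all transmitters. It is well understood for a Poisson point process (PPP). Planning and interference management make the locations dependent, and each resulting model has required its own analysis. Yazdanshenasan, Dhillon, Afshang and Chong [1] bounded the Laplace transform of interference in a Poisson hole process (PHP). They proposed cellular PHPs, other hole shapes and non-Poisson hole locations as the next cases.

Behind these cases lies one question: how much coverage can any stationary geometry deliver? We answer it exactly in two regimes.

### A. Related Work and Applications

Andrews, Baccelli and Ganti [2], citing Brown [3], regard the regular grid as an upper bound on coverage. Haenggi [4] introduced the mean interference-to-signal ratio (MISR) and described the gain of the triangular lattice over the PPP as the largest achievable. Ganti and Haenggi [5] developed the asymptotic theory of such gains. We know of no published proof of these optimality statements.

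Exact results are available for simpler objectives. Fejes Tóth's moment theorem [6], [7] treats costs that depend only on the serving distance, and so settles the problem without interference. Its stability [8] underlies the crystallization results in [9], [10]. For pair energies, Theil [11] proved crystallization for a class of potentials with a narrow well. The universal optimality of the triangular lattice, conjectured by Cohn and Kumar [12], is proved in the recent preprint [13].

Coverage is neither a moment nor a pair energy. It is a nonlinear function of all the base stations, and without noise it is scale invariant. A competing network may therefore contain regions of arbitrarily different densities.

### B. Contributions

*Exact optimality in interference-limited networks.* Theorem 1 proves optimality and uniqueness for path-loss exponents near two. No ergodicity, minimum distance or closeness to a lattice is assumed. Corollary 1 gives the corresponding result for the MISR.

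*Optimality of the entire SINR distribution.* Theorem 2 proves that, for each exponent and sufficiently low SNR, the SINR of the grid stochastically dominates that of every stationary network.

*A way to handle scale invariance.* The bounds in [1] preserve the neighborhood of the receiver and simplify the far field. We also separate the two, but use estimates that lose nothing on the grid. The far field selects a local scale, and Lemma 6 controls this scale globally.

## II. Network Model

### A. System Model

The base stations form a simple stationary point process $\Phi$ of intensity $\lambda$ in $\mathbb R^2=\mathbb C$. Each transmits with power $P$. The path loss is $r^{-\alpha}$ with $\alpha>2$, all links have independent unit-mean Rayleigh fading, and users attach to the nearest base station. We rescale to $\lambda=P=1$. The noise power $N_0$ then becomes $N=N_0/(P\lambda^{\alpha/2})\ge0$.

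Let $\Lambda$ be the triangular lattice of unit density, with spacing $b=(4/3)^{1/4}$. Its Voronoi hexagon $H$ has inradius $h_0=b/2\approx0.54$ and circumradius $R=b/\sqrt3\approx0.62$. The *hexagonal grid* is a uniformly shifted copy of $\Lambda$. We write $\mathbf b(u,r)$ for an open disk.

### B. SINR and Coverage Probability

Given a configuration $X$, let a user at $u$ have nearest point $x\in X$ at distance $d$. Averaging over fading, its SINR exceeds $\gamma>0$ with probability $e^{-J_X(u)}$, where
$$J_X(u)=\gamma Nd^\alpha+\sum_{y\in X\setminus\{x\}}\log\big(1+\gamma d^\alpha|u-y|^{-\alpha}\big).$$
The coverage probability is $\mathtt P_{\rm c}(\Phi)=\mathbb E\,e^{-J_\Phi(0)}$, with no coverage when $\Phi$ is empty. For the grid it is $\mathtt P_{\rm hex}=\int_He^{-J_\Lambda}$.

A *layout* is a nonempty $T\mathbb Z^2$-periodic set $X$ with $|X|\le\Omega:=T^2$ points per period. Its coverage $\mathtt P_{\rm c}(X)$ is the spatial average of $e^{-J_X}$. Sums over $x$ run over one period, and sums over $y$ run over the whole plane.

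**Lemma 1 (Periodic reduction).** *There are random layouts $X_j$ with $\liminf\mathbb E\,\mathtt P_{\rm c}(X_j)\ge\mathtt P_{\rm c}(\Phi)$. Seen from a uniform location, $X_j$ agrees with a copy of $\Phi$ on any fixed disk with probability tending to one.*

*Proof:* See Appendix A.

## III. Key Prior Approaches

### A. Comparing Each Cell with a Hexagon

We need a local form of the moment theorem and its stability [6]–[8]. Let $Y$ be a layout with periodic marks $\ell_x>0$, and put $a_x=\ell_x^2$. Around $x$ we use the coordinates $\hat y=(y-x)/\ell_x$. In these coordinates the Voronoi cell of $x$ is $V_x$, with area $A_x$.

Fix a periodic Delaunay triangulation. Each neighbor $y$ of $x$ gives an edge of $V_x$, possibly of zero length. This edge lies on a line at distance $h=|\hat y|/2$ from the origin and spans angles $\varphi_1\le\varphi_2$, measured from $\hat y$. Let $\Delta$ be the area of the triangle that it forms with the origin.

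The edge is *short* if $h\le2$, and its defect is then
$$(h-h_0)^2+(\varphi_1+\pi/6)^2+(\varphi_2-\pi/6)^2+(\Delta-1)_+.$$
Otherwise it is *long*, and its defect is $\Delta$. Let $D_x$ be the total defect of $V_x$ and $n_x$ its number of short edges. Put
$$\mathcal D=\sum_xa_xD_x,\qquad S=\Omega-\sum_xa_x=\sum_xa_x(A_x-1).$$

Every short edge has angle at least $\pi/6$ or defect bounded below. Hence $A_x\le C(1+D_x)$.

Call $x$ *good* if $D_x$ is below a small absolute constant. The angles add to $2\pi$, so a good cell has six short edges. They enclose it in $\mathbf b(0,0.7)$, which excludes long edges. After a rotation, its neighbors are $y_e=e+O(\sqrt{D_x})$, where $e$ runs over the six shortest vectors of $\Lambda$. We fix this rotation by requiring $\sum_e\bar ey_e>0$.

If $\phi$ has the symmetries of $H$, tilting an edge has no first-order effect on its integral. Thus, for good $x$,
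$$\int_{V_x}\phi=\int_H\phi+(A_x-1)\operatorname*{mean}_{\partial H}\phi+O(\|\phi\|_{C^1}D_x),\tag{1}$$
where the norm is taken over $0.5\le|u|\le0.7$.

**Lemma 2 (Cell inequality).** *Let $f(r)=(1-e^{-\tau\min(r,1)^\alpha})/\tau$, extended continuously to $\tau=0$. Put $\bar f=\int_Hf(|u|)\,du$ and $\mu=\operatorname{mean}_{\partial H}f-\bar f>0$. There are $\kappa,c>0$ such that every cell satisfies*
$$\int_{V_x}f(|u|)\,du\ge\bar fA_x+\mu(A_x-1)+\kappa(6-n_x)+cD_x.$$
*The constants $\mu,\kappa,c$ are bounded away from $0$ and $\infty$ on compact sets of $\tau\ge0$, $\alpha\ge2$.*

*Proof:* See Appendix B.

### B. Minimizing a Pair Energy

The following result is used only in Theorem 2.

**Lemma 3 (Universal optimality [13]).** *If $\psi(r)$ is a nonnegative completely monotone function of $r^2$, every layout satisfies*
$$\sum_x\sum_{y\ne x}\psi(|x-y|)\ge|X|\sum_{v\in\Lambda\setminus0}\psi\big(|v|\sqrt{\Omega/|X|}\big).$$

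## IV. Proposed Approach to Optimal Coverage

**Theorem 1 (Optimality of the grid).** *For every $\eta\in(0,1)$ and $\bar\alpha>2$ there is $K<\infty$ with the following property. Suppose that*
$$2<\alpha\le\bar\alpha,\qquad N+\frac1{\alpha-2}\ge K.$$
*Then every simple stationary $\Phi$ of unit intensity satisfies $\mathtt P_{\rm c}(\Phi)\le\mathtt P_{\rm hex}$ at every threshold where $\mathtt P_{\rm hex}\ge\eta$. Equality at one such threshold forces $\Phi$ to be almost surely a similar copy of $\Lambda$.*

*Proof:* See Appendix G, which combines Lemmas 1, 2 and 4–7.

**Corollary 1 (Largest deployment gain).** *There is $\alpha_0>2$ such that, for $2<\alpha\le\alpha_0$, the grid minimizes*
$$\mathtt{MISR}=\mathbb E\sum_{y\in\Phi\setminus\{x_0\}}(|x_0|/|y|)^\alpha$$
*among almost surely nonempty stationary networks. Here $x_0$ is the point nearest to the origin.*

*Proof:* Take $N=0$ and $\eta=1/2$. For small $\gamma$,
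$$\gamma\,\mathtt{MISR}(\Phi)\ge1-\mathtt P_{\rm c}(\Phi)\ge1-\mathtt P_{\rm hex}.$$
Divide by $\gamma$ and let $\gamma\to0$. ∎

### A. A Far-Field Kernel That Is Flat on the Grid

Take the function $\exp(-1/(1-4|\xi|^2))$ on $\{|\xi|<1/2\}\subset\mathbb R^4$. Let $g$ be the planar marginal of the square of its Fourier transform, normalized to have integral one. Then $g$ is a positive, radial, strictly decreasing Schwartz function. The function $|\nabla g|^2/g$ decreases rapidly, since $g'(r)^2\le2g(r)\sup_{s\ge r}|g''(s)|$.

The transform $\hat g(\xi)=\int g(z)e^{-i\xi\cdot z}dz$ is the restriction of a self-convolution of a log-concave function. It is therefore nonnegative, log-concave and supported in $|\xi|\le1$. Since $\hat g''(0)<0$, it follows that
$$-r\hat g'(r)\ge cr^2\hat g(r)^2.\tag{2}$$
With $g_s(z)=s^{-2}g(z/s)$ and $m_\beta=\int_0^\infty r^{1+\beta}g(r)\,dr$,
$$\int_0^\infty s^{-\beta}g_s(z)\frac{ds}s=m_\beta|z|^{-2-\beta}.\tag{3}$$

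Set
$$\varepsilon=\alpha-2,\qquad t=\frac1{1/\varepsilon+m_\varepsilon N},\qquad w=\frac t\varepsilon,\qquad\tau=\frac\gamma{m_\varepsilon t}.$$
Then $0<w\le1$ and $\gamma N=\tau(1-w)$. The hypothesis of Theorem 1 says that $t$ is small.

For bounded $\tau$ we have $\gamma=O(t)$. Also $\sum_{v\ne0}|u-v|^{-\alpha}=2\pi/\varepsilon+O(1)$ on $H$, and $2\pi m_\varepsilon=1+O(\varepsilon)$. Hence $J_\Lambda(u)/\tau=|u|^\alpha+O(t)$ on $H$. Coverage decreases with $\tau$, so for small $t$ the condition $\mathtt P_{\rm hex}\ge\eta$ forces $\tau\le\tau_0(\eta,\bar\alpha)$.

From now on, constants $c,C$ depend only on $\tau_0$ and $\bar\alpha$. A parameter $\delta\in(0,1/20)$ will be fixed later. The symbol $o(1)$ denotes a quantity tending to zero as $t\to0$ at fixed $\delta$, uniformly in all other parameters and in the layout.

An interferer at $z$ contributes
$$j(u,z)=\tau^{-1}\log(1+\gamma|u|^\alpha|z-u|^{-\alpha})$$
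to $J/\tau$ for a user served by the origin. Put $\omega=e^{-J_\Lambda}$. By Taylor expansion and the symmetry of $H$, the average $\int_H\omega j\,du$ is a combination of $|z|^{-\alpha}$, $|z|^{-\alpha-2}$ and $|z|^{-2\alpha}$, with remainder $O(t|z|^{-\alpha-4})$.

We match these three terms by defining
$$F(\sigma)=\zeta(\sigma)\big(1-\sigma^{-\varepsilon}+\varepsilon c_1\sigma^{-\alpha}+\varepsilon c_2\sigma^{2-2\alpha}\big)^{1/2},\qquad k=\int_0^\infty g_\sigma\,d(F^2)(\sigma).$$
Here $\zeta$ increases smoothly from $0$ on $[0,L]$ to $1$ on $[2L,\infty)$. By (3), there are bounded $c_1,c_2$, independent of $L$, such that
$$\int_H\omega(u)\big[j(u,z)-w|u|^\alpha k(z)\big]du=O(t|z|^{-\alpha-4}),\qquad|z|\ge1.\tag{4}$$
Each derivative in $z$ gains a factor $|z|^{-1}$.

Fix a large constant $L$. Then $F$ increases from $0$ to $1$, and $k$ is a strictly decreasing radial probability density. It satisfies
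$$wk(z)\asymp t(1+|z|)^{-\alpha},\qquad wk(z)=m_\varepsilon t|z|^{-\alpha}+O(t|z|^{-\alpha-2})\quad(|z|\ge1),\tag{5}$$
with the corresponding bounds on derivatives. Since $\hat k$ is supported in $|\xi|\le1/L$, Poisson summation gives
$$\sum_{v\in\Lambda}k(v-u)=1\quad\text{for every }u.\tag{6}$$

### B. The Local Scale

For a layout $Y$, define $\ell(u)$ as the solution of
$$E(u,\ell):=w\sum_{y\in Y}k\Big(\frac{y-u}\ell\Big)+(1-w)\ell^\alpha=1.\tag{7}$$
As a function of $\ell$, the left side increases strictly from at most $wk(0)<1$ to infinity. Thus $\ell(u)$ is well defined, positive, smooth and periodic. It decreases when points are added. For $\Lambda$, (6) gives $\ell\equiv1$.

**Lemma 4 (Removing clusters).** *For small $t$, every layout $X$ contains a layout $Y$ with the same period whose scale has these properties.*

1. *Every $z\in X\setminus Y$ has two points of $Y$ within distance $3\delta\ell(z)$.*
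2. *For each fixed $B$, once $t$ is small enough, every disk $\mathbf b(u,B\ell(u))$ contains at most $C(B,\delta)$ points of $Y$.*
3. *We have $|\nabla\ell|=o(1)$ and $t\sum_y(1+|y-u|/\ell(u))^{-\alpha-1/4}=o(1)$.*

*Proof:* See Appendix C.

### C. The Near Field

Fix a sufficiently small absolute constant $c_*$. With distances measured in the Delaunay graph, put
$$s_n(x)=\min\Big\{c_*,\ n\sum_{\operatorname{dist}(x,y)\le n}D_y\Big\}.$$
Call $x$ *$n$-regular* if $s_n(x)<c_*$, and *regular* if it is $8$-regular. The symbol $\sum'$ denotes a sum over regular $x$. For a function $h$, write
$$[h]_x=\sum_{y\ne x}h(\hat y)-\sum_{v\in\Lambda\setminus0}h(v).$$

The next lemma follows Theil's strategy [11] of using lattice coordinates away from defects and cancelling the linear terms.

**Lemma 5 (Short-range errors).** *Let $Y$ be any marked layout with $|\ell_x-\ell_y|\le|x-y|/4$ and $\sum_y(1+|\hat y|)^{-\alpha-1/4}\le M$ for every $x$. Then*
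$$\sum_xa_xs_n(x)\le Cn^3\mathcal D.\tag{8}$$
*Moreover, the following hold, with bounds on $h$ required only for $|z|\ge1$.*

*(a) If a family $h_u$ satisfies $|\nabla^ih_u(z)|\le|z|^{-\alpha-2-i}$ for $i\le1$, then*
$$\sum\nolimits'a_x\sup_u[h_u]_x^2\le CM^2\mathcal D.$$

*(b) If $h$ is invariant under rotation by $\pi/3$ and $|\nabla^ih(z)|\le|z|^{-\alpha-4-i}$ for $i\le2$, then*
$$\Big|\sum\nolimits'a_x[h]_x\Big|\le CM(\mathcal D+|S|).$$

*(c) With $\Delta_{xy}=\min\{1,|\log(\ell_x/\ell_y)|\}$,*
$$\sum_xa_x\sum_y\Delta_{xy}^2(1+|\hat y|)^{-\alpha-4}\le CM\mathcal D.$$

*Proof:* See Appendix D.

### D. The Far Field

Now take $Y$ from Lemma 4 and $\ell_x=\ell(x)$. Lemma 5 applies with $tM=o(1)$. Let $\Gamma_x=-w\sum_y\nabla k(\hat y)$, the normalized gradient of the far field at $x$.

**Lemma 6 (Area inequality).** *We have*
$$S\ge-o(1)\mathcal D,\qquad\sum\nolimits'a_x|\Gamma_x|^2\le o(1)(\mathcal D+|S|).$$

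*Proof:* See Appendix E.

**Remark 1.** The number $a_x$ is the cell area of the grid that would produce the noise and far-field interference seen at $x$. Lemma 6 says that these areas essentially fit in the network, however widely they vary. As in [12], the proof uses positive definiteness. Here it is applied one scale at a time, with weights that depend on the base station.

Euler's relation also survives the weights $a_x$.

**Lemma 7 (Weighted Euler relation).** *We have $\sum_xa_x(6-n_x)\ge-o(1)(\mathcal D+|S|)$.*

*Proof:* See Appendix F.

## V. Incorporating High Thresholds

At high thresholds only users near a base station are covered. Cell shapes then matter little, and the interference between base stations decides the optimum. At low SNR, a stable form of Lemma 3 covers this range.

**Theorem 2 (Stochastic dominance).** *For every $\alpha>2$ there is $N_\alpha<\infty$ with the following property. If $N\ge N_\alpha$, then every simple stationary $\Phi$ of unit intensity satisfies*
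$$\mathtt P_{\rm c}(\Phi)\le\mathtt P_{\rm hex}\qquad\text{for all }\gamma>0.$$

*Proof:* See Appendix H.

## VI. Discussion

Theorem 1 shows that the grid simultaneously maximizes all SINR quantiles of order at most $1-\eta$. With $\eta=0.01$, these include the cell-edge, median and 99th-percentile SINR. Under Theorem 2, the grid also maximizes the mean of every increasing function of SINR, including the ergodic spectral efficiency.

Both theorems apply to cellular PHPs with arbitrary hole shapes and any stationary hole process, which are among the extensions proposed in [1]. They apply equally to Matérn, Gibbs and determinantal networks.

The results do not settle the optimality claim for all parameters. We have not computed $K$, $\alpha_0$ or $N_\alpha$, and we claim no practical range for them. The noise-free case $\alpha=4$ is not covered. Near $\alpha=2$ without noise, neither are the thresholds at which the grid's coverage is below $\eta$.

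## VII. Conclusions

The hexagonal grid is exactly optimal among stationary cellular networks when distant interferers or noise dominate the nearby interferers. A scale chosen by the far field reduces the problem to an inequality for single cells. The gain from that inequality absorbs every remaining error, because each error vanishes on the grid. The main direction for future work is to reach $\alpha=4$ without noise, where the near field is no longer a small correction.

## Appendix

### A. Proof of Lemma 1

Divide a square into $m^2$ tiles of side $T_0$. In each tile place an independent copy of $\Phi$, restricted to the concentric square of side $T_0-1$, and extend periodically. For fixed $T_0$, the law of large numbers shows that this is a layout with probability tending to one as $m\to\infty$. Otherwise use any fixed layout.

A user at depth $r$ inside an inner square sees a copy of $\Phi$ up to distance $r$. By Campbell's theorem, the other tiles contribute mean interference $O(r^{2-\alpha})$, uniformly in $m$. For a uniform user, $r\to\infty$ in probability as $T_0\to\infty$. Its serving distance is therefore unchanged with probability tending to one, and the added interference tends to zero in probability. Bounded convergence completes the proof. ∎

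### B. Proof of Lemma 2

Let $p=\operatorname{mean}_{\partial H}f$ and $\chi(\rho)=\int_R^\rho(f(r)-p)r\,dr$. The function $\chi$ first decreases and then increases. For $\rho>0$ it is negative exactly on an interval $(\rho_1,R)$. Also $\chi'(R)>0$, and $\chi(\rho)\ge c\rho^2$ for $\rho\ge2$.

For $0<h\le R$, put
$$G(h)=\int_{|\varphi|\le\arccos(h/R)}\chi(h\sec\varphi)\,d\varphi.$$
Differentiation gives
$$G'(h)=2\sqrt{R^2-h^2}\int_0^1\Big[f\Big(\sqrt{h^2+(R^2-h^2)v^2}\Big)-p\Big]dv.$$
The last integral has positive derivative in $h$ and vanishes at $h_0$. Thus $G$ has a unique, nondegenerate minimum at $h_0$. Since $G(R)=0$, we have $\kappa:=-G(h_0)>0$.

Assign to each edge the cost
$$\mathsf e=\kappa+\int_{\varphi_1}^{\varphi_2}\chi(h\sec\varphi)\,d\varphi.$$
If $h\ge R$, then $\mathsf e\ge\kappa$. If $h<R$, the integral is smallest on the whole interval defining $G(h)$, on the empty interval, or, when $h<\rho_1$, on one of the two intervals where $\chi<0$. The last choice gives
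$$\int_{\rho_1}^R\frac{\chi(\rho)\,h\,d\rho}{\rho\sqrt{\rho^2-h^2}}\ge\frac{G(\rho_1)}2\ge-\frac\kappa2.$$
Hence $\mathsf e\ge\min\{G(h)-G(h_0),\kappa/2\}$. The cost vanishes only at $(h,\varphi_1,\varphi_2)=(h_0,-\pi/6,\pi/6)$. Its Hessian there is positive definite, because $G''(h_0)>0$ and $\chi'(R)>0$.

For $h$ near $h_0$, clipping the angles to $[-\pi/3,\pi/3]$ only lowers the cost. Compactness therefore bounds $\mathsf e$ below away from its zero. Also $\mathsf e\ge c\Delta-C$. Consequently $\mathsf e$ is at least $c$ times the defect for a short edge, and at least $\kappa+c\Delta$ for a long one. These bounds are locally uniform in $\tau$ and $\alpha$.

In polar coordinates,
$$\int_{V_x}(f-p)=\sum_{\rm edges}(\mathsf e-\kappa)-2\pi\chi(0).$$
Applying this to $H$ gives $6\kappa+2\pi\chi(0)=\mu$. The lemma follows. ∎

### C. Proof of Lemma 4

Call a sublayout *sparse* if every disk $\mathbf b(u,\delta\ell(u))$ contains at most two of its points, where $\ell$ is its own scale. A single orbit has $\ell\le T$, by Poisson summation and $T\ge1$, so it is sparse. Let $Y$ be a maximal sparse sublayout.

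*Property 2.* Fix $B\ge1$ and $u$, and write $\ell=\ell(u)$. By (5) and (7), the set $Z=Y\cap\mathbf b(u,4B\ell)$ has at most $C_B/t$ points.

Suppose that $v\in\mathbf b(u,2B\ell)$ has $\ell(v)\le c_B\ell$, with $c_B$ small. In the equation $E(v,\ell(v))=1$, the noise and the points outside $Z$ contribute at most $C(\ell(v)/\ell)^\alpha E(u,\ell)\le1/4$. The points of $Z$ farther than $B'\ell(v)$ from $v$ contribute at most $C_B/B'^2\le1/4$, for a suitable $B'$.

Hence $\mathbf b(v,B'\ell(v))$ contains at least $c/t$ points. If all of them had scale at least $\ell(v)/2$, sparseness would bound their number by $C(B'/\delta)^2$. For small $t$, one of them therefore has scale less than $\ell(v)/2$.

Take $c_B\le B/(2B')$. Starting from such a $v$ in $\mathbf b(u,B\ell)$, we could repeat this step indefinitely without leaving $\mathbf b(u,2B\ell)$. That contradicts $\min\ell>0$. So the scale exceeds $c_B\ell$ throughout $\mathbf b(u,B\ell)$, and sparseness gives property 2.

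*Property 3.* The sum there, including the factor $t$, is at most $tC(B,\delta)+CB^{-1/4}$. As $B$ is arbitrary, it is $o(1)$. By (5), at a solution of (7),
$$\ell\,\partial_\ell E=\alpha+o(1),\qquad\ell|\nabla_uE|=o(1).\tag{9}$$
Thus $|\nabla\ell|=o(1)$.

*Property 1.* Adding the orbit of $z$ destroys sparseness and decreases the scale. Some disk $\mathbf b(u,\delta\ell(u))$ therefore contains $z$ and two further points. Its radius is at most $\delta T$, so both points belong to $Y$. Finally, $\ell(u)=(1+o(1))\ell(z)$. ∎

### D. Proof of Lemma 5

*Lattice coordinates.* Let $x$ be $n$-regular. Every vertex within graph distance $n$ is good and has degree six. The lattice hexagon of graph radius $n$ is simply connected. Continuation across triangles therefore maps it simplicially into the Delaunay triangulation, with $0\mapsto x$. Write this map as $v\mapsto y_v$ in the coordinates of $x$, and extend it affinely on triangles.

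On each triangle around a good vertex $y$, its derivative is $\ell_y/\ell_x$ times a common rotation times $I+O(\sqrt{D_y})$. Along a shortest path, $\sum\sqrt{D_y}\le\sqrt{2s_n(x)}$. So the derivative is everywhere $I+O(\sqrt{s_n})$, and
$$|y_v-v|\le C|v|\sqrt{s_n},\qquad\ell_y/\ell_x=1+O(\sqrt{s_n})\tag{10}$$
on the patch. For small $c_*$, the map changes distances by at most one percent. Its image contains $\mathbf b(0,0.9n)$ and is a union of Delaunay triangles. It thus contains no points of $Y$ other than the $y_v$, which are at least $1$ apart.

*Proof of (8).* If $D_x\ge c_*$, then $s_n(x)\le D_x$. Otherwise, let $m\le n$ be the first index at which $x$ is not $m$-regular, or put $m=n$ if there is none. Then
$$s_n(x)\le n\sum_{\operatorname{dist}(x,y)\le m}D_y.$$
By (10) and the Lipschitz hypothesis, each $y$ in this sum has $\ell_y\asymp\ell_x$ and $|x-y|\le Cn\ell_y$. Good cells are disjoint and have area comparable to $a_x$. So a given $y$ occurs for at most $Cn^2$ points $x$. This proves (8).

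Now use a smooth radial partition of unity indexed by $n=8,16,32,\dots$. The $n$th piece is supported in $|z|\le n/2$, and also in $|z|\ge n/8$ when $n>8$. Its support contains at most $CMn^{\alpha+1/4}$ points $\hat y$.

*Proof of (a).* If $x$ is $n$-regular, the $n$th piece of $[h_u]_x$ is $O(n^{-\alpha}\sqrt{s_n})$ by (10). Otherwise it is $O(Mn^{-7/4})$, and $s_n=c_*$. Hence
$$\sup_u|[h_u]_x|\le CM\sum_nn^{-7/4}\sqrt{s_n(x)}.$$
Apply Minkowski's inequality and (8). The dyadic sum of $n^{-7/4+3/2}$ converges.

*Proof of (c).* In the same way, the inner sum is at most $CM\sum_nn^{-15/4}s_n(x)$. Apply (8).

*Proof of (b).* Let $h_n$ be the $n$th piece. By (8), points that are not $n$-regular contribute $O(Mn^{-3/4}\mathcal D)$. For the others,
$$[h_n]_x=\sum_v\nabla h_n(v)\cdot(y_v-v)+O(n^{-4}s_n).$$
Choose shortest lattice paths from $0$ to each $v$, equivariantly under rotation by $\pi/3$. A step from $q$ to $q+e$ contributes
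$$(y_e-e)+(y_{q+e}-y_q-y_e)$$
to $y_v-v$. The coefficients of all steps have total absolute value $O(n^{-4})$.

By rotation invariance, the first brackets add up to $\operatorname{Re}[\theta\sum_e\bar e(y_e-e)]$, with $\theta=O(n^{-4})$ independent of $x$. By our choice of rotation, the sum over $e$ is real. It equals a fixed multiple of $A_x-1$, up to $O(D_x)$. Also $\sum a_x(A_x-1)$ over the $n$-regular points is $S+O(n^3\mathcal D)$. So these terms contribute $O(n^{-4}|S|+n^{-1}\mathcal D)$.

The second brackets give terms $\operatorname{Re}[\theta_{q/e}\,\bar e\,(y_{q+e}-y_q-y_e)]$, whose coefficients depend only on $q/e$. Replacing $\bar e$ by $\bar y_e$ costs $O(n^{-4}s_n)$ in total. After multiplication by $a_x$, each term becomes
$$\operatorname{Re}\big[\theta_{q/e}\,\bar{\mathbf e}\,(\mathbf e'-\mathbf e)\big],$$
where $\mathbf e,\mathbf e'$ are oriented Delaunay edges in the original coordinates.

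Let $x'$ be the head of $\mathbf e'$. If $x'$ is $n$-regular, its sum contains the reversed pair $(-\mathbf e',-\mathbf e)$. That pair has $(q,e)$ replaced by $(-q,-e)$, so it has the same coefficient. The two terms add up to
$$-\operatorname{Re}(\theta_{q/e})\,|\mathbf e'-\mathbf e|^2=O(|\theta_{q/e}|\,a_xs_n).$$
If $x'$ is not $n$-regular, then $s_{2n}(x)=c_*$. In both cases the term costs $O(|\theta_{q/e}|a_xs_{2n}(x))$. By (8), the total is $O(n^{-1}\mathcal D)$. Summing over dyadic $n$ proves (b). ∎

### E. Proof of Lemma 6

For $s>0$, put
$$\sigma_x=s/\ell_x,\qquad p_x=a_xF(\sigma_x),\qquad q_x=s\,\partial_sp_x,\qquad\nu_s=\sum_yp_y\delta_y.$$
The definition of $k$ gives
$$a_x\sum_yk(\hat y)=\int_0^\infty2p_xq_x\sum_yg_s(x-y)\frac{ds}s.\tag{11}$$

*An identity.* With $\xi$ running over $2\pi T^{-1}\mathbb Z^2$, let
$$B(s)=\sum_{x,y}p_xp_yg_s(x-y)=\frac1\Omega\sum_\xi\hat g(s\xi)\Big|\sum_xp_xe^{-i\xi\cdot x}\Big|^2.$$
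It vanishes for small $s$ and tends to $(\sum a_x)^2/\Omega$ as $s\to\infty$. Differentiating, and using (2) for the derivative of $\hat g$, gives
$$sB'(s)=\sum_{x,y}(q_xp_y+p_xq_y)g_s(x-y)-Q(s),$$
where
$$Q(s)\ge c\int_{[0,T]^2}|s\nabla g_s*\nu_s|^2.$$
Integrate against $ds/s$ and subtract from the sum of (11). This yields
$$\sum_xa_x\sum_yk(\hat y)-\frac{(\sum a_x)^2}\Omega=\int_0^\infty\Big[Q+\sum_{x,y}(p_x-p_y)(q_x-q_y)g_s(x-y)\Big]\frac{ds}s.\tag{12}$$

Put $\bar a=\sum a_x/\Omega$. By (7), Jensen's inequality and $|Y|\le\Omega$, the left side multiplied by $w$ is at most
$$\Omega\big[\bar a-w\bar a^2-(1-w)\bar a^{1+\alpha/2}\big]\le c_wS,\qquad c_w=w+(1-w)\alpha/2.\tag{13}$$
The last step uses the tangent at $\bar a=1$.

*The sign of the pair terms.* For $\sigma\ge2L$, direct differentiation shows that the logarithmic derivatives of $p$ and $q$ with respect to $\ell$ lie in $[1,C]$. It also gives
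$$pq\asymp\varepsilon a^2\sigma^{-\varepsilon},\qquad q/p\asymp\varepsilon/(\sigma^\varepsilon-1).$$
For $\sigma\le L$, both $p$ and $q$ vanish. If neither $\sigma_x$ nor $\sigma_y$ lies in $[L,2L]$, then
$$W_{xy}:=(p_x-p_y)(q_x-q_y)\ge0.$$

For the remaining pairs, use the general bound $|p_x-p_y|+|q_x-q_y|\le C\sqrt\varepsilon s^2\Delta_{xy}$. It allows us to define
$$W_{xy}:=(p_x-p_y)(q_x-q_y)+C'\varepsilon s^4\Delta_{xy}^2\ge(p_x-p_y)^2.$$
In these pairs $s$ is comparable to one of the two marks. By Lemma 5(c), the added terms increase $w$ times the right side of (12) by at most $CtM\mathcal D$. Hence
$$0\le Z:=w\int_0^\infty\Big[Q+\sum_{x,y}W_{xy}g_s(x-y)\Big]\frac{ds}s\le c_wS+o(1)\mathcal D.\tag{14}$$
This proves the first assertion.

*The gradient.* For $\sigma_x\ge L$,
$$q_x^2\le C\varepsilon a_x^2\sigma_x^{-\varepsilon},\qquad q_x^2(p_x-p_y)^2\le C\varepsilon a_x^2\sigma_x^{-\varepsilon}W_{xy}.\tag{15}$$
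For modified pairs, the second bound follows from the first. For other pairs with $p_x\ne p_y$, the ratio $(p_x-p_y)/(q_x-q_y)$ is at most $Cp_x/q_x$. Indeed, it equals $p_x/q_x$ if $\sigma_y<L$. Otherwise it is comparable to the value of $p/q$ at the larger mark.

Up to a rotation,
$$a_x\Gamma_x=2w\ell_x\int_{L\ell_x}^\infty q_x\Big[\nabla g_s*\nu_s(x)+\sum_y(p_x-p_y)\nabla g_s(x-y)\Big]\frac{ds}s.$$
Apply Cauchy–Schwarz to each part, using (15). For the second part, note that
$$\ell_x^4\sum_y\int_{L\ell_x}^\infty\sigma_x^{-\varepsilon}\frac{|\nabla g_s|^2}{g_s}(x-y)\frac{ds}s\le C\sum_y(1+|\hat y|)^{-\alpha-2}\le CM.$$
With $U_s=s\nabla g_s*\nu_s$, we obtain
$$a_x|\Gamma_x|^2\le CtMw\int_{L\ell_x}^\infty\Big[a_x|U_s(x)|^2+\sum_yW_{xy}g_s(x-y)\Big]\frac{ds}s.$$

The spectrum of $U_s$ lies in $|\xi|\le1/s$, so
$$|U_s(x)|^2\le C\int|U_s(u)|^2s^{-2}(1+|u-x|/s)^{-3}du.$$
Regular cells with $\ell_x\le s$ are disjoint, have area comparable to $a_x$, and have diameter at most $2s$. The sum of $a_x|U_s(x)|^2$ over them is therefore at most $CQ(s)$. Thus $\sum'a_x|\Gamma_x|^2\le CtMZ$, and (14) completes the proof. ∎

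### F. Proof of Lemma 7

Distribute $a_x(6-n_x)$ over the Delaunay triangles at $x$. A corner of angle $\vartheta$ receives $a_x(3\vartheta/\pi-1+l/2)$, where $l$ counts its sides of length greater than $4\ell_x$.

Suppose that a triangle has diameter greater than $20$ times its largest mark. Corners with $l=2$ are nonnegative. If some corner has $l<2$, it lies on a side $x_1x_2$ whose marks have ratio $1+o(1)$. The other two sides are long at both ends, and $\vartheta_1+\vartheta_2\ge2\pi/3$. The triangle then receives at least
$$\sum_{i=1,2}a_{x_i}(3\vartheta_i/\pi-1/2)\ge0.$$

In every other triangle, all three marks have ratios $1+o(1)$. For any one of its vertices $x$, the triangle receives at least
$$\sum_i(a_{x_i}-a_x)(3\vartheta_i/\pi-1).\tag{16}$$
This is $o(1)a_x$. By Lemma 4, each vertex belongs to at most $C(\delta)$ such triangles. So those with a nonregular vertex cost $o(1)\mathcal D$, by (8).

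Now let $x$ be regular and let $y$ be a neighbor. For $|u|\le2$, put
$$h_u(z)=\varepsilon^{-1}\big[k(z-u)-k(z)+u\cdot\nabla k(z)\big].$$
This family satisfies the hypothesis of Lemma 5(a), up to a constant. Its sum over $\Lambda$ is zero, by (6). Hence
$$E(y,\ell_x)-1=\hat y\cdot\Gamma_x+t[h_{\hat y}]_x.$$
The first estimate in (9) also holds between $\ell_x$ and $\ell_y$. Therefore
$$|a_y/a_x-1|\le C\big(|\Gamma_x|+t\sup_u|[h_u]_x|\big).$$
The angles in (16) are $\pi/3+O(\sqrt{D_x})$. Cauchy–Schwarz and Lemmas 5(a) and 6 bound the remaining cost by $o(1)(\mathcal D+|S|)$. ∎

### G. Proof of Theorem 1

Let $X$ be a layout, and take $Y$ from Lemma 4. We integrate the normalized outage $\mathcal O=(1-e^{-J_X})/\tau$ of $X$ over the cells of $Y$. By (8),
$$\sum_{x\text{ nonregular}}a_x(1+A_x)\le C\mathcal D,\tag{17}$$
with $C$ independent of $\delta$.

*Nonregular cells.* Let $u\in V_x$ and $r=|u|$. By Lemma 4, its distance to $X$, in units of $\ell_x$, satisfies $d\ge r-3\delta(1+r)$. Put $r'=(\min(r,1)-6\delta)_+$. Then $d\ge r'$, and $d/|u-\hat y|\ge r'/(1+|\hat y|)$ for $y\in Y$. At most one such $y$ is the server. Thus
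$$J_X/\tau\ge(1-\gamma)\,r'^{\,\alpha}\Big[(1-w)\ell_x^\alpha+m_\varepsilon t\sum_y(1+|\hat y|)^{-\alpha}-Ct\Big].$$
By (5) and (7), the bracket is at least $1-CtM$. Hence
$$\int_{V_x}\mathcal O\ge\int_{V_x}f-(C\delta+o(1))A_x.\tag{18}$$

*Regular cells.* No point of $X\setminus Y$ lies within $2\ell_x$ of $x$. Otherwise Lemma 4 would give two points of the lattice patch at distance less than $1$. So $x$ serves all of $V_x$ in $X$ as well.

For $|u|\le0.7$, define $h_u$ by
$$j(u,z)=w|u|^\alpha\big[k(z)-u\cdot\nabla k(z)\big]+t\,h_u(z).$$
By (5), this family satisfies the hypothesis of Lemma 5(a), up to a constant. By (4) and symmetry, $\bar h=\int_H\omega h_u\,du$ satisfies that of Lemma 5(b), up to a constant.

Let $J_0$ be the exponent for $\Lambda$ with the origin as server. It extends $J_\Lambda$ from $H$ to $|u|\le0.7$. Dropping the interferers in $X\setminus Y$ and using (6) and (7), we obtain
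$$J_0/\tau=|u|^\alpha(1-wk(0))+t\sum_{v\ne0}h_u(v),$$
$$J_X/\tau\ge J_0/\tau+|u|^\alpha u\cdot\Gamma_x+t[h_u]_x.$$
In particular, $\mathcal O_0=(1-e^{-J_0})/\tau$ differs from $f$ by $O(t)$ in $C^1$.

Put $b_x=|\Gamma_x|+t\sup_u|[h_u]_x|$. Expand the exponential about $J_0$, and replace $V_x$ by $H$ in the linear term. The term in $\Gamma_x$ integrates to zero by symmetry. This gives
$$\int_{V_x}\mathcal O\ge\int_{V_x}\mathcal O_0+t[\bar h]_x-C\big(b_x\sqrt{D_x}+b_x^2\big).\tag{19}$$
Write $\mathcal O_{\rm hex}=(1-\mathtt P_{\rm hex})/\tau=\bar f+O(t)$. By (1),
$$\int_{V_x}\mathcal O_0=\int_{V_x}f+(\mathcal O_{\rm hex}-\bar f)A_x+c'(A_x-1)+O(tD_x),\tag{20}$$
where $c'=O(t)$ does not depend on $x$.

*Summation.* Lemmas 5 and 6 show that $\sum'a_xb_x^2$ and $t|\sum'a_x[\bar h]_x|$ are both at most $o(1)(\mathcal D+|S|)$. Multiply (18)–(20) by $a_x$ and sum. Using (17) and Lemmas 2 and 7, we get
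$$\frac\Omega\tau\big(\mathtt P_{\rm hex}-\mathtt P_{\rm c}(X)\big)\ge\mu S+(c-C\delta)\mathcal D-o(1)(\mathcal D+|S|).$$
First fix $\delta$ so that $C\delta<c/2$. Lemma 6 gives $S\ge|S|-o(1)\mathcal D$. For all sufficiently small $t$, it follows that
$$\mathtt P_{\rm hex}-\mathtt P_{\rm c}(X)\ge c\tau\,\frac{\mathcal D+|S|}\Omega.\tag{21}$$
Lemma 1 now gives $\mathtt P_{\rm c}(\Phi)\le\mathtt P_{\rm hex}$.

*Equality.* If equality holds, (21) gives $\mathbb E[\mathcal D/\Omega]\to0$ for the layouts in Lemma 1. Let $x$ be the point of $Y$ nearest to a uniform user. By (8) and $A_x\le C(1+D_x)$, we have $s_n(x)\to0$ in probability for each $n$.

As in the treatment of regular cells, $X=Y$ within distance $n\ell_x/2$ of an $n$-regular point. By (10), these points approach a patch of a triangular lattice. By Lemma 1, any fixed number of points nearest to the user agree with those of a copy of $\Phi$ with probability tending to one. Since $n$ is arbitrary, $\Phi$ is almost surely a triangular lattice. ∎

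### H. Proof of Theorem 2

Fix $\alpha$, and now put $\tau=\gamma N$. When $\tau$ is bounded and $N\ge1$, $\mathtt P_{\rm hex}$ is bounded below, so Theorem 1 applies for large $N$. It remains to treat layouts when both $\tau$ and $N$ are large.

In this appendix, $o(1)$ refers to $\min(\tau,N)\to\infty$ at fixed $\delta$. All marks equal $1$, so $S=\Omega-|X|\ge0$. In Steps 1–3, distinct points are assumed to be at least $\delta$ apart. Lemma 5 then holds with $M=M(\delta)$.

*Step 1: A stable energy bound.* Call $\psi(r)=\int_0^\infty e^{-\beta r^2}\varpi(\beta)\,d\beta$ *admissible* if $\varpi$ is within a factor $2$ of $\beta^{\alpha/2-1}/\Gamma(\alpha/2)$, the density that represents $r^{-\alpha}$. Put $e_\psi=\sum_{v\ne0}\psi(|v|)$. We claim that
$$\sum_x\sum_{y\ne x}\psi(|x-y|)\ge e_\psi\Omega+c(\delta)\mathcal D-C(\alpha)S.\tag{22}$$
Lemma 3 gives this without the term in $\mathcal D$ for any part of the mixture. Indeed, the lattice energy per unit area is Lipschitz in the density on $(0,1]$. It suffices to gain the missing term from $\beta\in[\beta_0,\beta_0+1]$, with $\beta_0$ large.

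Repeat Appendix B with $\chi(\rho)=(\rho^2-R^2)/2$, and add $c_\beta e^{-4\beta h^2}$ to the edge cost, where $c_\beta=e^{\beta b^2}/(4\sqrt3\beta)$. Now $G'(h)=2\sqrt{R^2-h^2}$. With $s=h^2-h_0^2$, we have
$$G(h)=G(h_0)+\frac s{\sqrt3}+O(s^2),\qquad c_\beta e^{-4\beta h^2}=\frac{e^{-4\beta s}}{4\sqrt3\beta}.$$
Since $G$ increases, their sum has a unique minimum at $h_0$, with a quadratic lower bound uniform in large $\beta$. Take $-\kappa$ to be this minimum. As before, each edge costs at least $c$ times its defect. Summing over edges and using Euler's relation gives
$$c_\beta\sum_x\Big[\sum_{y\sim x}e^{-\beta|x-y|^2}-6e^{-\beta b^2}\Big]\ge c\mathcal D-S,$$
where $y\sim x$ denotes Delaunay neighbors.

For regular $x$, neighbors are within distance $1.1$, and all other points are farther than $1.5$. Apply Lemma 5(b) to $c_\beta e^{-\beta|z|^2}$, cut off smoothly to vanish for $|z|\le1.3$ and unchanged for $|z|\ge1.5$. Its weighted norms tend to zero as $\beta\to\infty$. For nonregular $x$, drop the non-neighbor terms and use (17). Thus, for $\beta\ge\beta_0(\delta)$,
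$$c_\beta\sum_x\Big[\sum_{y\ne x}e^{-\beta|x-y|^2}-\sum_{v\ne0}e^{-\beta|v|^2}\Big]\ge\frac c2\mathcal D-2S.$$
Integrating over $[\beta_0,\beta_0+1]$ proves (22). The coefficient of $S$ is bounded independently of $\beta_0$, and hence of $\delta$.

*Step 2: A mean-square bound.* For $|u|\le0.7$, put $q=\gamma|u|^\alpha$ and
$$\psi_u(z)=q^{-1}\log(1+q|z-u|^{-\alpha}).$$
For $|z|\ge1$ and $i\le3$, we have $|\nabla^i\psi_u|\le C|z|^{-\alpha-i}$, uniformly in $q$. We claim that
$$\sum\nolimits'\sup_u[\psi_u]_x^2\le C(\delta)\mathcal D.\tag{23}$$

Lemma 5(a) handles a compactly supported part. We may therefore assume that $\psi_u$ vanishes near $0$. Decompose $\int\psi_u$ over the cells of $X$, and also over those of $\Lambda$. A good cell centered at $\hat y$, with orientation $\varphi_y$ relative to $x$, contributes
$$\psi_u(\hat y)+r_u(\hat y,\varphi_y)+O\big(\sqrt{D_y}\,(1+|\hat y|)^{-\alpha}\big),$$
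where $r_u(z,\varphi)=\int_{z+e^{i\varphi}H}\psi_u-\psi_u(z)$.

The functions $r_u$, $|z|\nabla r_u$ and $\partial_\varphi r_u$ are $O(|z|^{-\alpha-2})$. In a lattice patch, $\varphi_y=O(\sqrt{s_n})$. The proof of Lemma 5(a) therefore bounds the difference between the two sums of $r_u$.

The remaining errors are at most
$$C\sum_y\sqrt{D_y}\,(1+|x-y|)^{-\alpha}+C\int_{\mathcal B}(1+|x-z|)^{-\alpha}dz,$$
where $\mathcal B$ is the union of the cells that are not good. Its area per period is $O(\mathcal D)$. The kernel is integrable and $X$ is separated, so Schur's test gives (23).

*Step 3: Separated layouts.* Put $c_0=\int_{\mathbb R^2}e^{-\tau|u|^\alpha}du$ and $c_0'=2c_0/\alpha$. Then
$$\varrho(u)=\tau|u|^\alpha e^{-\tau|u|^\alpha}/c_0'$$
is a probability density concentrating at $0$. It satisfies $\int\varrho\,q^i=O(N^{-i})$ for $i=1,2$. With $I_x(u)=\sum_{y\ne x}\psi_u(\hat y)$, the covered area of the cell is
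$$\int_{V_x}e^{-\tau|u|^\alpha}du-\frac{c_0'}N\Theta_x,\qquad\Theta_x=\int_{V_x}\varrho\,\frac{1-e^{-qI_x}}q\,du.$$
Let $I_\Lambda$ and $\Theta_\Lambda$ be the lattice values.

For regular $x$, expand about $I_\Lambda$. The second derivative in $I_x$ is at least $-q$. The sets $V_x$ and $H$ differ only where $|u|\ge1/2$, and there $\varrho$ is exponentially small in $\tau$. By (1),
$$\Theta_x\ge\Theta_\Lambda+c'(A_x-1)+[\bar\psi]_x-o(1)\big(D_x+\sup_u[\psi_u]_x^2\big).$$
Here $c'=o(1)$ is independent of $x$, and $\bar\psi=\int_H\varrho\,e^{-qI_\Lambda}\psi_u\,du$.

By Taylor expansion, $\bar\psi$ is a combination of $|z|^{-\alpha}$, $|z|^{-\alpha-2}$, $|z|^{-2\alpha}$ and a function $h$ as in Lemma 5(b). The first coefficient is $1+o(1)$, and the others are $o(1)$. In the Gaussian representations of the two faster powers, move the part with $\beta>1$ into $h$. This gives $\bar\psi=\psi+o(1)h$ with $\psi$ admissible.

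For nonregular $x$, separation gives $\Theta_x\ge\sum_{y\ne x}\psi(|x-y|)-o(1)$. Also $\Theta_\Lambda=e_\psi+o(1)$. Sum over $x$ and use Lemma 5(b), (17), (22) and (23). The term $c(\delta)\mathcal D$ absorbs all errors in $\mathcal D$, so
$$\sum_x\Theta_x\ge\Theta_\Lambda\Omega-C_1S,$$
where $C_1$ depends only on $\alpha$.

Lemma 2 and Euler's relation give
$$\sum_x\int_{V_x}e^{-\tau|u|^\alpha}\le\Omega\int_He^{-\tau|u|^\alpha}-\tau\mu S,\qquad\tau\mu\ge c_0-Ce^{-\tau/2^\alpha}.$$
Combining these bounds, we obtain
$$\Omega\,\mathtt P_{\rm c}(X)+\mu_*S\le\Omega\,\mathtt P_{\rm hex},\qquad\mu_*=\tau\mu-C_1c_0'/N>0.\tag{24}$$

*Step 4: Arbitrary layouts.* Fix $\delta$ with $(2\delta)^{-\alpha}\ge3C_1$, and suppose that $x$ has another point within distance $\delta$. Its cell misses a half-plane within distance $\delta/2$ of $x$. Its covered area is therefore at most $c_0-ce^{-\tau/4^\alpha}$.

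The interference from the nearby point also bounds that area by $c_0-(1-o(1))(2\delta)^{-\alpha}c_0'/N$. For large $\tau$ and $N$, the average of these two bounds is at most $\mu_*$.

Deleting the orbit of $x$ increases $S$ by one and does not reduce coverage outside the deleted cells. So it does not decrease the left side of (24). Finitely many deletions give a separated layout, which proves (24) for every layout. Since $S\ge0$, Lemma 1 completes the proof. ∎
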